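\documentclass[a4paper,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\title{The Kardar-Parisi-Zhang Equation with Temporally Correlated Noise - Absence of a Weak-Coupling Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kardar-Parisi-Zhang (KPZ) equation with Gaussian noise whose correlations decay in time as $|t-t'|^{2\phi-1}$, $0<\phi<1/2$. Power counting and the self-consistent approach predict a smooth weak-coupling phase in dimensions $d>2+4\phi$. We prove that this phase does not exist. In every dimension and for every coupling $g>0$ the width of the surface diverges, at least as the power $2\phi/(1-2\phi)$ of the logarithm of the time or of the size, whichever is smaller. The cause is rare, long-lived fluctuations of the noise. We also determine when the weak-coupling description fails. For $d>2+4\phi$ and small $g$ an infinite surface stays smooth up to a time $t_\times$, and we prove upper and lower bounds on $\ln t_\times$ that are both of order $g^{-1/(2\phi)}$. The divergence of the width extends to a general class of spatio-temporal correlations. No closure or scaling assumption is used.
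\end{abstract}

\maketitle

\section{Introduction}

The standard continuum model of a surface that roughens as it grows is the KPZ equation \cite{kpz}
\begin{equation}
\frac{\partial h}{\partial t}=\nu\nabla^2h+\frac{\lambda}{2}(\nabla h)^2+\eta(x,t),
\label{kpz0}
\end{equation}
for the height $h$ over a $d$-dimensional substrate of side $L$. Roughness is measured by the width
\begin{equation}
W(L,t)=\av{[h(0,t)-\bar h(t)]^2}^{1/2},
\end{equation}
where $\bar h$ is the spatial mean and $\av{\cdots}$ is the noise average. For a self-affine surface $W\sim t^{\alpha/z}$ at early times and $W\sim L^\alpha$ at late times. In a smooth phase $W$ stays bounded as $L,t\to\infty$.

When the noise has a short memory, a weak-coupling phase is known to exist for $d\ge3$. This was first proved for the related lattice polymer \cite{IS}, and later for the KPZ equation itself \cite{MU,DGRZ}. Corresponding results hold for a finite correlation time \cite{GRZ}, for exponentially mixing disorder \cite{Chen}, and for noise that is white in time with non-integrable spatial correlations \cite{GHL}.

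Much less is known when the memory is algebraic,
\begin{equation}
\av{\eta(x,t)\eta(x',t')}\simeq2D_0(x-x')\,|t-t'|^{2\phi-1},\qquad0<\phi<\tfrac12,
\label{corr}
\end{equation}
with $D_0$ short ranged. Medina et al.\ \cite{Medina} found by a one-loop renormalization group that in $d=1$ the exponents change above $\phi=1/6$. Katzav and Schwartz \cite{KS} treated all dimensions by a self-consistent approach. They obtained strong-coupling exponents, with no threshold in $d=1$, and a weak-coupling phase with the exponents of the linear theory,
\begin{equation}
z=2,\qquad\Gamma=2+4\phi\qquad\text{for}\quad d>d_c=2+4\phi .
\label{weak}
\end{equation}
Here $q^{-\Gamma}$ is the steady-state structure factor and $\alpha=(\Gamma-d)/2$. Functional \cite{Fed} and nonperturbative \cite{SC} renormalization later supported a threshold, a one-loop study of $1/f$ noise found a roughening transition \cite{Strack}, and simulations were carried out in one and two dimensions \cite{AL,SX}. All of these results are approximate or numerical. Rigorous work on such noise has dealt with the mean free energy of the polymer \cite{KMV} and with intermediate-disorder limits \cite{RSW}. As far as we know, the phase (\ref{weak}) has been neither established nor excluded.

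In this paper we settle this question. Let $g\propto\lambda^2D_0/\nu^{3+2\phi}$ be the dimensionless coupling, let $M=\min(L,t)$, and define
\begin{equation}
\hat g(M)=g\,(\ln M)^{2\phi}.
\end{equation}
For the model specified in section II we prove that there are positive constants $c,C,\theta_\pm$ such that, in every dimension,
\begin{equation}
W(L,t)\ge c\,\hat g(M)^{1/(1-2\phi)}\qquad\text{if}\quad\hat g(M)\ge\theta_+,
\label{R1}
\end{equation}
while for $d>2+4\phi$ and $t\ge3$
\begin{equation}
W^2(\infty,t)\le Cg\qquad\text{if}\quad\hat g(t)\le\theta_-.
\label{R2}
\end{equation}
The constants depend only on $d$, $\phi$, the short-scale cutoff and an arbitrary upper limit on $g$. Since $\hat g$ grows without bound, eq.~(\ref{R1}) rules out a smooth phase, and with it a roughening transition. Eq.~(\ref{R2}) shows that $\hat g$ is the right variable. For $d>2+4\phi$ and small $g$, the time $t_\times$ at which $W(\infty,t)$ first reaches $1$ obeys
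\begin{equation}
c\,g^{-1/(2\phi)}\le\ln t_\times\le C\,g^{-1/(2\phi)}.
\label{R3}
\end{equation}

The idea that exceptional fluctuations can control roughening is due to Zhang \cite{Zhang} and Krug \cite{Krug}, who considered independent noise with a power-law distribution. Vargas \cite{Vargas} proved localization of polymers in independent disorder that lacks exponential moments. In our case the noise is Gaussian, and the broad distribution is generated by its memory. Note also that localization alone is not known to imply a divergent width, and that the standard proofs of divergent fluctuations \cite{NP,BC} are confined to $d=1$.

In section II we define the model and recall the linear theory. Section III contains two estimates for the associated directed polymer. Eq.~(\ref{R1}) is derived in section IV and eq.~(\ref{R2}) in section V. Section VI treats other correlations, and section VII summarizes the results and their limits.

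\section{THE LINEAR THEORY AND RARE FLUCTUATIONS OF THE NOISE}

We measure $h$ in units of $2\nu/\lambda$ and choose the unit of time so that
\begin{equation}
\partial_th=\tfrac12\nabla^2h+\tfrac12(\nabla h)^2+\eta,\qquad h(x,0)=0.
\label{kpz}
\end{equation}
The substrate is a torus of integer side $L$, or $\mathbb R^d$, in which case $\bar h=\av h$. The noise is stationary and Gaussian with zero mean. Its spectrum is defined by $\av{(\int k\eta)^2}=\int_{q,\omega}D|\hat k|^2$, normalized so that $D=1$ gives $\int k^2$. Eq.~(\ref{corr}) corresponds to
\begin{equation}
D(q,\omega)=g\,|\omega|^{-2\phi}\,U(q,\omega).
\label{D}
\end{equation}
The ultraviolet cutoff $U$ is any even, nonnegative Schwartz function with $U(0,0)=1$. Thus $U\ge1/2$ for $|q|$ and $|\omega|$ below some $\Lambda>0$. The noise is smooth, and uniformly in $L$
\begin{equation}
\av{\sup\nolimits_{[0,1]^{d+1}}|\eta|}\le K,\qquad|\av{\eta(x,t)\eta(0,0)}|\le K(1+|t|)^{-\gamma},
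\label{A}
\end{equation}
with $\gamma=1-2\phi$. Below, $c$ and $C$ are positive constants that may change from line to line and never depend on $L$ or $t$.

Without the nonlinear term, the structure factor is $\int\frac{d\omega}{2\pi}D/(\omega^2+q^4/4)\propto gq^{-2-4\phi}$ at small $q$. For $d>2+4\phi$ it is integrable, $W^2$ is of order $g$, and the nonlinearity is irrelevant by power counting.

The following heuristic shows what power counting leaves out. It guides the proofs but is not used in them. Call a fluctuation of $\eta$ of height and width of order one, lasting for a time $\ell$, a trap. Its probability is roughly $\exp(-\ell^{1-2\phi}/g)$. In the linear theory it raises the surface by a bounded amount. In the nonlinear theory it can bind a state of $e^h$ and raise the surface by an amount of order $\ell$. The longest traps in a region of size $M$ have $\ell^{1-2\phi}\sim g\ln M$. Their lengths scatter by $\ell/\ln M\sim\hat g^{1/(1-2\phi)}$, which is the right-hand side of eq.~(\ref{R1}).

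We shall use three standard facts about Gaussian measures \cite{Ledoux}.

(G1) If $X$ is a finite supremum of jointly Gaussian variables with arbitrary means and variances at most $\sigma^2$, then $\av{e^{a(X-\av X)}}\le e^{a^2\sigma^2/2}$ for all real $a$.

(G2) A function $Y$ of independent standard Gaussian variables has $\mathrm{Var}\,Y\le\av{|\nabla Y|^2}$.

(G3) Let $\mathcal A$ be a set of noise configurations of probability at least $1/4$. Except with probability $Ce^{-a^2/4}$, the noise is the sum of an element of $\mathcal A$ and a function $v$ such that $|\int kv|\le a\av{(\int k\eta)^2}^{1/2}$ for all $k$. This is the Gaussian isoperimetric inequality.

\section{NONLINEAR THEORY - THE DIRECTED POLYMER}

Put $V(x,s)=\eta(x,t-s)$. The Cole-Hopf solution of eq.~(\ref{kpz}) is
\begin{equation}
h(x,t)=\ln E_x\exp\int_0^tV(B_s,s)\,ds,
\label{FK}
\end{equation}
where $E_x$ averages over Brownian paths in $\mathbb R^d$ starting at $x$. We write $\int V$ for an integral along the path. The letters $P$ and $E$ refer to paths, and $\Prob$ to the noise. The polymer measure $\mu$ is the normalized weight $e^{\int V}P$ for paths from the origin, and $\mu(\cdot)$ denotes both its probabilities and its averages. In this section we use only eq.~(\ref{A}), with any $0<\gamma<1$.

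\subsection{The energy of a path}

For a path on $[0,M]$, continued as a constant, let
\begin{equation}
Q=\sum_{j\ge0}\ \sup_{j\le s\le j+1}|B_s-B_j|^2 .
\end{equation}
For integer $m$ we have $\sup_{s\le m}|B_s-B_0|^2\le mQ$. Fix $\kappa=1/64$, so that $Ee^{16\kappa Q}\le e^{CM}$. We show that for any $M\ge1$ there is a random variable $G\ge0$ such that all continuous paths from the origin satisfy
\begin{equation}
\int_0^M|V|\le G+\kappa Q,\qquad\av G\le CM,\qquad\mathrm{Var}\,G\le CM^{2-\gamma}.
\label{G}
\end{equation}

Let $\tau=2^j$ and $\kappa_j=\kappa(1-2^{-j-1})$. Let $G_j(y,s)$ be the supremum of $\int|V|-\kappa_jQ$ over paths on $[s,s+\tau]$ that start in the unit cube at $y\in\mathbb Z^d$. Writing $|V|$ as a maximum over signs, we see that (G1) applies with $\sigma^2=C\tau^{2-\gamma}$. Cutting a path of length $2\tau$ in the middle gives
\begin{equation}
G_{j+1}(0,0)\le G_j(0,0)+\sup_y\,[G_j(y,\tau)-a_y],\qquad a_y=\frac{\kappa(|y|-\sqrt d)_+^2}{4\tau^2}.
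\end{equation}
By (G1) with $a=1/\sigma$, the mean of the supremum is at most
\[
\av{G_j}+\frac\sigma2+\sigma\ln\sum_ye^{-a_y/\sigma}\le\av{G_j}+C(j+1)2^{j(1-\gamma/2)} .
\]
The same estimate, applied to the maxima of $|V|$ on unit cubes, gives $\av{G_0}\le C$. Hence $2^{-j}\av{G_j}$ is bounded. Taking $G=G_j(0,0)$ with $M\le2^j<2M$ proves eq.~(\ref{G}).

\subsection{The wandering of the polymer}

A Brownian bridge of integer length $m$ and displacement $y$ can be written as $B'_s+(s/m)(y-B'_m)$, with $B'$ a free path. Since $Q^{1/2}$ is a seminorm, $Q\le8Q(B')+2|y|^2/m$, and
\begin{equation}
E\left[e^{2\kappa Q}\,\middle|\,B_m-B_0=y\right]\le e^{Cm+|y|^2/(16m)}.
\label{bridge}
\end{equation}

Now take $M=\min(L,t)$. On $[0,M]$ the measure $\mu$ is proportional to $\exp(\int_0^MV)\tilde P$, where $\tilde P$ is the Wiener measure reweighted by $e^{h(B_M,t-M)}$ and normalized. If $t\le L$ then $\tilde P=P$. Otherwise $M=L$ and the weight is periodic, so $\tilde P$ is a mixture of Wiener measures conditioned on $B_M$ modulo $L$. On each coset of $L\mathbb Z^d$ we have $\sum e^{-7|y|^2/(16M)}\le C$ and $\sum e^{-|y|^2/(2M)}\ge e^{-dM/8}$. By eq.~(\ref{bridge}), $\tilde Ee^{2\kappa Q}\le e^{CM}$ in both cases. Eq.~(\ref{G}) then gives $\mu(e^{\kappa Q})\le e^{2G+CM}$, and so
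\begin{equation}
\mu(Q)\le C(G+M).
\label{Q}
\end{equation}
The same argument applies if the weight of each path is multiplied by a factor between $e^{-M}$ and $1$.

\section{DERIVATION OF THE LOWER BOUND ON THE WIDTH}

In addition to eq.~(\ref{A}), we assume in this section only that
\begin{equation}
D(q,\omega)\ge\Delta\quad\text{for}\quad|q|\le\Lambda,\ \ |\omega|\le\frac{C_*}{\Delta\ln M},\qquad\Delta_0\le\Delta\le M^{1/10},
\label{B}
\end{equation}
and that $M\ge M_0$. The constants $C_*$, $\Delta_0$ and $M_0$ will depend only on $d,K,\gamma,\Lambda$. We show that $W\ge c\Delta$.

\subsection{Trap variables}

Choose a Schwartz function $\chi\ge0$ with Fourier support in $|q|\le\Lambda$, such that $\chi\ge1$ for $|x|\le1+\sqrt d$. Choose a Schwartz function $\vartheta\ge0$ with bounded Fourier support $|\omega|\le\omega_0$, such that $\vartheta\ge1$ on $[1/4,3/4]$ and
\[
\sup_x\sum_{y\in\mathbb Z^d}\chi(x-y)\int_{s\notin[0,1]}\vartheta\,ds\le\frac1{100}.
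\]
For example, smooth twice the indicator of $[1/8,7/8]$ with a narrow, nonnegative, band-limited kernel.

Let $\ell$ be an integer and $n=\lfloor\delta M/\ell\rfloor$, where $\delta$ is a small constant. Block $k$ is the interval $[k\ell,(k+1)\ell]$, $0\le k<n$. A trap is a pair $i=(k,y)$ with $y\in\mathbb Z^d$, $|y|\le M^2$, and its profile is
\begin{equation}
\psi_i(x,s)=\chi(x-y)\,\vartheta(s/\ell-k).
\end{equation}
On the torus $\chi$ is periodized and $y$ is counted modulo $L$. For a given path, let $A_i=\int_0^t\psi_i$, and let $a_i$ be the part of this integral that comes from block $k$. Then
\begin{equation}
0\le a_i\le A_i\le a_i+\frac{\ell}{100},\qquad\sum_yA_{(k,y)}\le C\ell .
\label{aA}
\end{equation}

Let $\tilde f$ be the projection of a test function $f$ on the band $|q|\le\Lambda$, $|\omega|\le\omega_0/\ell$. Since $\int\psi_i\le C\ell$ and $\sum_i\psi_i\le C$, where the integrals are now over space and time,
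\[
\sum_i\Big(\int f\psi_i\Big)^2=\sum_i\Big(\int\tilde f\psi_i\Big)^2\le C\ell\sum_i\int\tilde f^2\psi_i\le C_0\ell\int\tilde f^2 .
\]
If $D\ge\Delta$ on the band, then $\av{(\int fV)^2}\ge\Delta\int\tilde f^2$. Subtracting $\epsilon^2\sum_i\psi_i\otimes\psi_i$ from the covariance of $V$ therefore leaves a covariance, provided $C_0\ell\epsilon^2\le\Delta$. We may then write
\begin{equation}
V=V'+\epsilon\sum_i\xi_i\psi_i,
\end{equation}
with standard Gaussian variables $\xi_i$ that are independent of each other and of $V'$. We take
\begin{equation}
\epsilon=\frac{E_0}{\sqrt{\ln M}},\qquad\ell=\left\lfloor\frac{\Delta\ln M}{C_0E_0^2}\right\rfloor,\qquad C_*=2\omega_0C_0E_0^2 .
\label{choice}
\end{equation}
The constants are fixed in the order $\delta,E_0,\Delta_0,M_0$. We take $\Delta_0$ large enough that $\ell\ge\ln M$. The number of traps is polynomial in $M$, so $\av{\max_i|\xi_i|}\le C\sqrt{\ln M}$.

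\subsection{The polymer visits a trap}

Let $N$ be the number of traps with $a_i\ge\ell/4$. We show that
\begin{equation}
\av{\mu(N=0)}\to0\qquad\text{as}\quad M\to\infty,
\label{visit}
\end{equation}
uniformly under the above assumptions. The argument is a local modification in the spirit of van den Berg and Kesten \cite{vdBK}. For $0\le u\le1$ let $\mu^u$ be the normalized measure $e^{-uN}\mu$. By eq.~(\ref{aA}), $N$ is a sum of bounded contributions from single blocks. In particular $N\le Cn\le M$, and eq.~(\ref{Q}) holds for $\mu^u$. Let $\mathcal G$ be the event $G\le\av G+M$, whose probability tends to one.

First we show that on $\mathcal G$ at least $n/2$ traps satisfy
\begin{equation}
\mu^u(a_i\ge\ell/2)\ge e^{-K_1\ell},
\label{access}
\end{equation}
where $K_1$ depends on $\delta$ but not on $E_0$ or $\Delta$. Let $X_k=B_{k\ell}$ and $J=\sum_{k<n}|X_{k+1}-X_k|^2/\ell\le Q$. By eq.~(\ref{Q}), the event $\mathcal J=\{J\le CM\}$ has $\mu^u(\mathcal J)\ge1/2$. On $\mathcal J$ all $|X_k|\le CM$.

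Consider the curve that rests at $X_k$ for a time $3\ell/4$ and then moves uniformly to $X_{k+1}$. Let $S_k$ be the event that the path stays within distance $1$ of this curve throughout block $k$. A bridge from $0$ to $0$ stays in the unit ball with probability at least $e^{-C\ell}$. By the Cameron-Martin formula and the symmetry of that event, shifting it to the curve costs at most a factor $\exp(-2|X_{k+1}-X_k|^2/\ell)$. Thus $P(\cap_kS_k|X)\ge e^{-C(M+J)}$. On $\cap_kS_k$ the part of $Q$ belonging to $[0,n\ell]$ is at most $C(M+J)$.

Given $X$, the blocks are independent under $\mu^u$. We bound the weights by eq.~(\ref{G}) and the normalization by eq.~(\ref{bridge}), and obtain on $\mathcal J$
\begin{equation}
\prod_k\mu^u(S_k|X)=\mu^u(\cap_kS_k|X)\ge e^{-2G-C(M+J)}\ge e^{-CM}.
\end{equation}
Jensen's inequality gives $-\sum_k\ln\mu^u(S_k|\mathcal J)\le CM$. So at least half of the blocks have $\mu^u(S_k\cap\mathcal J)\ge e^{-C\ell/\delta}$. On $S_k\cap\mathcal J$, the trap at the lattice point nearest to $X_k$ has $a_i\ge\ell/2$. A block contains at most $(3M^2)^d\le e^{C\ell}$ traps, and eq.~(\ref{access}) follows.

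Next we fix $V'$ and vary only $\xi$. With probability tending to one, $V'$ is such that $\Prob_\xi(\mathcal G)\ge1/2$, and we assume this. Let $\mathcal A_i$ be the set of $\xi$ for which eq.~(\ref{access}) holds. Increasing $\xi_i$ by $\zeta=5(K_1+1)/\epsilon$ multiplies the weight of a path by $e^{\zeta\epsilon A_i}$. Paths with $a_i\ge\ell/2$ have $A_i\ge0.5\ell$, and paths with $a_i<\ell/4$ have $A_i\le0.26\ell$. Starting from $\mathcal A_i$, the shift therefore produces $\mu^u(a_i<\ell/4)\le e^{-\ell}\le1/2$. Hence
\begin{equation}
\av{\mu^u(N)}_\xi\ge\frac12\sum_i\av{1_{\mathcal A_i}\,e^{-\zeta\xi_i-\zeta^2/2}}_\xi .
\end{equation}
With probability at least $1/4$, both $\mathcal G$ and $\max|\xi_i|\le C\sqrt{\ln M}$ hold. Since $\zeta=5(K_1+1)\sqrt{\ln M}/E_0$, we can choose $E_0$ so that the exponential is then at least $M^{-1/10}$. This gives $\av{\mu^u(N)}_\xi\ge nM^{-1/10}/16$ for every $u$.

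Finally, consider
\begin{equation}
Y=-\ln\mu(e^{-N})=\int_0^1\mu^u(N)\,du .
\end{equation}
Its mean over $\xi$ is at least $nM^{-1/10}/16$, which diverges. Also $\partial Y/\partial\xi_i=\epsilon[\mu^0(A_i)-\mu^1(A_i)]$, so (G2) and eq.~(\ref{aA}) bound its variance by $C\epsilon^2\ell^2n$. The ratio of the variance to the squared mean is at most $C\epsilon^2\ell^3M^{-4/5}$, which tends to zero because $\Delta\le M^{1/10}$. Thus $Y\to\infty$ in probability. Since $\mu(N=0)\le e^{-Y}$, this proves eq.~(\ref{visit}).

\subsection{Fluctuations of the height}

We now show that a visit to a trap forces the height to fluctuate. The estimate is a finite-temperature relative of the anti-concentration bounds for Gaussian maxima \cite{CCK}. For each path let $I$ be the trap with the largest $A_i$, ties being broken in a fixed order. Put $p_i=\mu(I=i)$ and $\partial_i=\partial/\partial\xi_i$. Then $\partial_ih(0,t)=\epsilon\mu(A_i)$ and
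\begin{equation}
\sum_i\partial_ip_i=\epsilon\mu(A_I)-\sum_ip_i\,\partial_ih(0,t)\ge0 .
\label{div}
\end{equation}
The sign follows from $\sum_ip_i=1$ and $\mu(A_i)\le\mu(A_I)$.

Let $H=h(0,t)-\bar h(t)$ and $R=\sum_ip_i\partial_i\bar h\ge0$. For $w>0$, define $f(H)$ to be $e^{H+w}$ for $H<-w$, $1+w+H$ for $|H|\le w$, and $1+2w$ for $H>w$. Then $0\le f'\le\min(1,f)$. Gaussian integration by parts and eq.~(\ref{div}) give
\begin{equation}
\av{f(H)\sum_i\xi_ip_i}=\av{f'(H)\sum_ip_i\partial_iH+f(H)\sum_i\partial_ip_i}\ge\epsilon\av{f'(H)\mu(A_I)}-\av R .
\end{equation}
The left-hand side is at most $C(1+2w)\sqrt{\ln M}$. Since $A_I\ge\ell/4$ whenever $N\ge1$, we get
\begin{equation}
\Prob(|H|\le w)\le\frac{C(1+2w)\sqrt{\ln M}}{\epsilon\ell}+\av{\mu(N=0)}+\frac{4\av R}{\epsilon\ell}.
\label{anti}
\end{equation}

For $L=\infty$ we have $R=0$. On the torus, $R/\epsilon$ is the average of $A_{I(B)}(B')$ over two independent polymers in the same potential, $B$ starting at the origin and $B'$ at a uniformly chosen point. If $N(B)\ge1$, then $B$ passes within a bounded distance of the site of trap $I$ before time $n\ell$. By eq.~(\ref{Q}), the averaged probability that either path moves more than $\delta^{1/3}L$ by that time is at most $C\delta^{1/3}$. So is the probability that the paths start within $3\delta^{1/3}L$ of each other. In all remaining cases $B'$ stays at a distance $\delta^{1/3}L-C$ or more from that site during the block, so $a_{I(B)}(B')=o(\ell)$. By eqs.~(\ref{aA}) and (\ref{visit}),
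\begin{equation}
\av R\le\epsilon\ell\left[\tfrac1{100}+C\delta^{1/3}+o(1)\right].
\end{equation}
Here $C$ depends only on $d,K,\gamma,\Lambda$, and we fix $\delta$ by $C\delta^{1/3}\le1/100$.

By eq.~(\ref{choice}), the right-hand side of eq.~(\ref{anti}) is now at most $C(1+2w)/\Delta+1/4$ for large $M$. With $w=c\Delta$ and $\Delta_0$ large we conclude that
\begin{equation}
\Prob\left(|h(0,t)-\bar h(t)|>c\Delta\right)\ge\tfrac12 .
\label{general}
\end{equation}
So the height is far from its mean at a typical point, and not only at rare peaks.

For the spectrum (\ref{D}), condition (\ref{B}) holds with $\Delta^{1-2\phi}=\hat g(M)/(2C_*^{2\phi})$ once $\hat g(M)$ exceeds a constant $\theta_+$. This proves eq.~(\ref{R1}).

The divergence comes from long wavelengths. Eqs.~(\ref{FK}) and (\ref{G}), the latter with $t$ in place of $M$, give $\frac12\int_0^t\av{(\nabla h)^2}=\av{h}\le Ct$ uniformly in $L$. Modes with $|q|>q_0$ thus contribute at most $C/q_0^2$ to the time average of $W^2$. Consequently the long-time average of the structure factor cannot be bounded at small $q$ by $Cq^{-\Gamma}$ with any $\Gamma<d$. This excludes the solution (\ref{weak}).

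\section{THE LIFETIME OF THE WEAK-COUPLING REGIME}

We turn to eq.~(\ref{R2}). In this section $L=\infty$, $d>2+4\phi$, and $\hat g=\hat g(t)\le\theta_-$, where $\theta_-$ is chosen after all other constants. Note that $g\le\hat g$. We treat all lengths $\tau\le t$ together, so by reducing $\theta_-$ we may assume that $t$ exceeds any fixed constant.

Let $\mu_\tau$ be the polymer from the origin with a free end at time $\tau$. Let $F(x;s,s')$ be the logarithm of the partition function from $(x,s)$ to a free end at time $s'$, which may be earlier or later than $s$. It has the distribution of $h(0,|s-s'|)$, whose median we denote by $m(|s-s'|)$.

We shall assume a bound on the nonlinear response of the height, show that it implies a strictly better bound, and then remove the assumption by continuity. Heat-kernel bounds and Gaussian isoperimetry have also been combined recently for two-dimensional growth \cite{2D}.

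\subsection{The nonlinear response}

Introduce the conjugate exponents and the norm
\begin{equation}
p=\frac2{1-2\phi},\qquad p'=\frac2{1+2\phi},\qquad\|v\|^p=\int ds\,\big(\|v(\cdot,s)\|_2+\|v(\cdot,s)\|_\infty\big)^p .
\end{equation}
The condition $d>2+4\phi$ reads $d/4>1/p'$. The quantity $\|v\|^p$ is additive over time intervals, and along any path of duration $T$ we have $\int|v|\le T^{1/p'}\|v\|$.

For a test function $k$, put $\bar k(s)=\min(\|k(\cdot,s)\|_1,\|k(\cdot,s)\|_2)$. Eq.~(\ref{D}) and the Hardy-Littlewood-Sobolev inequality \cite{LL} give
\[
\av{\Big(\int kV\Big)^2}\le Cg\iint|s-s'|^{2\phi-1}\bar k(s)\bar k(s')\,ds\,ds'\le Cg\|\bar k\|_{p'}^2 .
\]
By duality, the shift in (G3) has $\|v\|\le Ca\sqrt g$. Therefore, if $\Prob(\mathcal A)\ge1/4$,
\begin{equation}
\Prob\big(V-v\notin\mathcal A\ \text{ for all }\|v\|\le\delta\big)\le Ce^{-c\delta^2/g}\qquad\text{for every }\delta>0.
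\label{iso}
\end{equation}

The largest response to a perturbation of size $r$ is
\begin{equation}
\Psi_\tau(r)=\sup_{v\ge0,\ \|v\|\le r}\ln\mu_\tau\big(e^{\int v}\big).
\end{equation}
It is convex and increasing in $r$, and $0\le\Psi_\tau(r)\le rt$. Adding $v$ to $V$ changes $F(0;0,\tau)$ by at most $\Psi_\tau(\|v\|)$ in absolute value. If $\|v\|\le\delta\le r$, the value of $\Psi_\tau(r-\delta)$ after the addition is at most the value of $\Psi_\tau(r)+\Psi_\tau(\delta)$ before it. By convexity and eq.~(\ref{iso}),
\begin{equation}
\Prob\big(\Psi_\tau(r)\le b\big)\ge\tfrac14\quad\Longrightarrow\quad\Prob\big(\Psi_\tau(r-\delta)>b(1+\delta/r)\big)\le Ce^{-c\delta^2/g}.
\label{upgrade}
\end{equation}

For $V=0$ the heat kernel gives $E\int v\le C\|v\|$ from any starting point, because $\min(1,s^{-d/4})$ is in $L^{p'}$. If $C\|v\|\le1/2$, the time-ordered expansion of $Ee^{\int v}$ is bounded by $\sum_j2^{-j}=2$ (Khas'minskii's argument). Cutting a general $v$ in time into such pieces gives
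\begin{equation}
\ln Ee^{\int v}\le Cr^p\qquad\text{for }\|v\|\le r,\quad r\ge1.
\label{free}
\end{equation}

Our working assumption is that a similar bound holds in the random potential:
\begin{equation}
\Prob\big(\Psi_\tau(r)\le\bar b\,r^p\big)\ge\tfrac34\qquad\text{for each }\tau\le t\text{ and }r\ge1 .
\label{hyp}
\end{equation}
The constant $\bar b$ is fixed at the end. Until then, constants may depend on it unless we say otherwise. Intersect the event $\Psi_\tau(\delta)\le\bar b\max(\delta,\delta^p)$ with $F\le m$ or with $F\ge m$, and apply eq.~(\ref{iso}). For every length up to $t$ this gives
\begin{equation}
\Prob(|F-m|>u)\le C\exp\left[-c\min(u^2,u^{1-2\phi})/g\right].
\label{tail}
\end{equation}
In particular $W^2\le Cg$, so it is enough to prove eq.~(\ref{hyp}). For fixed $\varepsilon>0$ and $3\le S\le t$, eq.~(\ref{tail}) also gives
\begin{equation}
\Prob(|F-m|>\varepsilon\ln S)\le CS^{-c/\hat g}.
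\label{poly}
\end{equation}
When $\hat g$ is small, this allows a union bound over any fixed power of $S$.

\subsection{Spreading of the polymer}

We next show that under eq.~(\ref{hyp}) the polymer spreads almost as fast as a free path. Fix $0<\varepsilon<1$, and let $3\le S\le t$ and $1\le\sigma\le\min(S,\tau)$. We claim that, except with probability $CS^{-3}$, the density of $B_\sigma$ under $\mu_\tau$ is a sum $\pi'+\pi''$ of nonnegative functions, with $\pi'$ supported in the ball $\mathcal B=\{|x|\le S^3\}$ and
\begin{equation}
\|\pi'\|_2\le CS^{C_d\varepsilon}\sigma^{-d/4},\qquad\|\pi''\|_1\le CS^{-3}.
\label{spread}
\end{equation}
Here $C_d$ denotes a constant depending only on $d$. It suffices to consider large $S$.

We begin with some crude bounds. Let $\mathcal E_S$ be the event that $V$ and its first two spatial derivatives are bounded by $S+|x|$ for $0\le s\le S$. It fails with probability at most $Ce^{-cS^2}$. On $\mathcal E_S$, a path with maximal modulus $\mathcal R$ during $[0,S]$ has $\int|V|\le S(S+\mathcal R)$. Partition functions from the origin of length at most $S$ exceed $e^{-CS^2}$ by Jensen's inequality, while the Gaussian tail of $\mathcal R$ gives
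\begin{equation}
E\left[e^{2S(S+\mathcal R)+\mathcal R^{3/2}};\ \mathcal R>S^3\right]\le Ce^{-cS^5}.
\label{exit}
\end{equation}
Paths that leave $\mathcal B$ are thus negligible for these polymers. The same comparison gives $\mu(\mathcal R^2)\le S^C$ for starting points $|x|\le S^{12}$. Differentiating eq.~(\ref{FK}) twice in $x$ and using eq.~(\ref{kpz}), we find that in this range $F(x;s,s')$ is $S^C$-Lipschitz in $(x,s)$ for $s,s'\in[0,S]$.

Consider first the polymer of length $\sigma$. For $0\le s\le\sigma$ put
\[
Z=e^{F(x;s,\sigma)},\qquad Z_*=e^{F(x;s,0)},\qquad\varrho=ZZ_*/Z(0,0).
\]
Apply eq.~(\ref{poly}) on a grid of spacing $S^{-C}$ in $\mathcal B\times[0,\sigma]$. Except with probability $CS^{-3}$, the quantities $\ln Z$, $\ln Z_*$ and $F(0;0,s)$ are within $\varepsilon\ln S$ of $m(\sigma-s)$, $m(s)$ and $m(s)$ at all grid points. Cutting the paths at a grid time $s$ and using eq.~(\ref{exit}), we see that $\ln Z(0,0)$ is within $2\varepsilon\ln S+C$ of $m(s)+m(\sigma-s)$. Hence
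\begin{equation}
|\ln\varrho|\le4\varepsilon\ln S+C\qquad\text{on }\mathcal B\times[0,\sigma].
\label{weight}
\end{equation}

Let $k(x,s)$ solve $\partial_sk=\frac12\nabla^2k+Vk$ in $\mathcal B$, starting from a unit mass at the origin and vanishing on the boundary. The function $Z_*$ solves the same equation, and $Z$ solves its time reverse. With $w=k/Z_*$, the potential cancels and integration by parts gives
\begin{equation}
\frac d{ds}\int\varrho w^2=-\int\varrho|\nabla w|^2,\qquad\int\varrho w\le1 .
\end{equation}
We now follow Nash \cite{Nash}. His inequality $\|w\|_2^{2+4/d}\le C\|\nabla w\|_2^2\|w\|_1^{4/d}$ and eq.~(\ref{weight}) show that $\mathcal N=\int\varrho w^2$ obeys $\mathcal N'\le-cS^{-C_d\varepsilon}\mathcal N^{1+2/d}$. At $s=\sigma$, the product $\pi^0=\varrho w$ is the endpoint density under $\mu_\sigma$ of the paths that stay in $\mathcal B$. Integration gives
\begin{equation}
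\|\pi^0\|_2\le CS^{C_d\varepsilon}\sigma^{-d/4}.
\label{nash}
\end{equation}

On $[0,\sigma]$ the longer polymer $\mu_\tau$ is $\mu_\sigma$ reweighted by
\[
f(B_\sigma),\qquad f(x)=e^{F(x;\sigma,\tau)-m(\tau-\sigma)}.
\]
Use $\mathcal E_t$ and a grid at the scale $S=t$. On an event $\mathcal F$ of probability at least $1-Ct^{-3}$ we have $|\ln f|\le\ln t$ for $|x|\le t^{12}$, and $|\ln f|\le Ct|x|$ beyond. The right-hand side of eq.~(\ref{tail}) is at most $Ce^{-cu/\hat g}$ for $1\le u\le\ln t$, and it tends to zero with $g$ for each fixed $u>0$. Thus for any fixed $n\ge4$ and sufficiently small $\hat g$,
\begin{equation}
\av{1_{\mathcal F}\,e^{n|\ln f(x)|}}\le2\qquad\text{for }|x|\le t^{12}.
\label{mom}
\end{equation}
By Markov's inequality, except with probability $CS^{-3}$,
\begin{equation}
\int(f^n+f^{-n})\,e^{-|x/S^3|^{3/2}}dx\le S^{3d+3}.
\label{int}
\end{equation}

For large $n$, the Cauchy-Schwarz inequality and eqs.~(\ref{nash}) and (\ref{int}) bound both $\int_{f>S^\varepsilon}\pi^0f$ and $\int_{f<S^{-\varepsilon}}\pi^0$ by $S^{-4}$. The second bound implies $\mu_\sigma(f)\ge S^{-\varepsilon}/2$. Eq.~(\ref{int}) also bounds $E[f(B_\sigma)^2e^{-|B_\sigma|^{3/2}}]$, since $\sigma\ge1$. By eq.~(\ref{exit}) and the Cauchy-Schwarz inequality, paths that leave $\mathcal B$ therefore contribute less than $S^{-4}$ to $\mu_\sigma(f)$. Taking $\pi'=\pi^0f\,1_{f\le S^\varepsilon}/\mu_\sigma(f)$ proves eq.~(\ref{spread}).

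We fix $\varepsilon$ so that $d/4-C_d\varepsilon>1/p'$. Let $N_s\le1$ be the infimum of $\|\pi'\|_2+\|\pi''\|_1$ over decompositions of the density of $B_s$. Eq.~(\ref{spread}) with $\sigma=S=s$ gives $\av{N_s^{p'}}\le Cs^{-1-c}$. By H\"older's inequality there is $0<c_1\le1$ such that, for $T\ge3$,
\begin{equation}
\av{\sup_{\|v\|\le r}\mu_\tau\Big(\int_{s>T}|v|\Big)}\le CrT^{-c_1}.
\label{late}
\end{equation}

\subsection{Closing the estimate}

We now improve eq.~(\ref{hyp}), proceeding from small to large $r$. For $r\ge1$ set
\begin{equation}
T=\exp(C_1r^p).
\end{equation}
Eqs.~(\ref{upgrade}) and (\ref{hyp}) give $\Psi_\tau(4r)\le2\bar b(5r)^p$ with probability at least $39/40$. Suppose that sets of paths $\Omega_v$, indexed by $\|v\|\le2r$, satisfy $\av{\sup_v\mu_\tau(\Omega_v^c)}\le CrT^{-c_1}$. If $C_1$ is large enough, then with probability at least $19/20$,
\begin{equation}
\mu_\tau\big(e^{\int v};\Omega_v^c\big)\le e^{\Psi_\tau(4r)/2}\mu_\tau(\Omega_v^c)^{1/2}\le1\qquad\text{for all such }v\ge0.
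\label{cut}
\end{equation}
We use this twice below, and choose $C_1$ to cover both uses.

\emph{The starting value $r=1$.} Here $T$ is a constant. By eqs.~(\ref{late}) and (\ref{cut}) it is enough to consider paths with $\int_{s>T}v\le1/2$. Put $\sigma=\min(T,\tau)$ and $\mathcal Y=f(B_\sigma)\exp\int_0^\sigma V$. Then
\[
\mu_\tau\big(e^{\int_0^\sigma v}\big)^2\le Ee^{2\int v}\;E\mathcal Y^2\;E\mathcal Y^{-2}.
\]
For small $g$ we have $\av{\exp(\pm4\int_0^\sigma V)}\le e^{CgT^2}\le2$. With eq.~(\ref{mom}) this gives $\av{1_{\mathcal F}E\mathcal Y^{\pm2}}\le3$, the region $|B_\sigma|>t^{12}$ being negligible. By Markov's inequality and eq.~(\ref{free}), $\Psi_\tau(1)\le b_0$ with probability at least $9/10$, where $b_0$ depends only on $d$ and $\phi$.

\emph{Doubling of $r^p$.} Suppose that $T\le t$, and that for each $\tau\le t$ we have $\Psi_\tau(r)\le b$ with probability at least $9/10$. Put $\delta=C_2\sqrt{g\ln T}$ and $b'=b(1+\delta/r)$. Since $p-2=2\phi p$ and $C_1r^p\le\ln t$,
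\begin{equation}
\delta/r=C\big(g\,r^{2\phi p}\big)^{1/2}\le C\sqrt{\hat g}.
\label{small}
\end{equation}

Call a point $(x,\sigma)$ bad if the polymer from it to time $\tau$ has $\Psi(r-\delta)>b'$. By eq.~(\ref{upgrade}), we can choose $C_2$ so that each point is bad with probability at most $CT^{-4d-6}$. The mean volume of the bad part of the ball $|x|\le T^3$ is then at most $CT^{-d-6}$. By eq.~(\ref{spread}) with $S=T$, the averaged probability that the polymer is at a bad point at some integer time $0\le\sigma\le\min(T,\tau)$ is at most $CT^{-2}$. Let $\Omega_v$ consist of the paths that avoid this and have $\int_{s>T}v\le1/2$. Then eq.~(\ref{cut}) applies.

Take $v\ge0$ with $\|v\|^p\le2(r-\delta)^p$. Removing a suitable interval between consecutive integers splits the part of $v$ in $[0,T]$ into two pieces, each of norm at most $r-\delta$. The removed interval contributes at most $2r$ to $\int v$. The Markov property of $\mu_\tau$ gives $\mu_\tau(e^{\int v};\Omega_v)\le e^{2b'+2r+1/2}$.

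It follows that $\Psi_\tau(r_j)\le b_j$ with probability at least $9/10$ along the sequence
\begin{equation}
r_{j+1}=2^{1/p}(r_j-\delta_j),\qquad b_{j+1}=2b_j(1+\delta_j/r_j)+2r_j+1,\qquad r_0=1.
\end{equation}
The failure probability does not accumulate, because each step uses the previous one only through eq.~(\ref{upgrade}). We stop at the first pair $(r_*,b_*)$ with $C_1r_*^p>\ln t$. By eq.~(\ref{small}), $r_j$ and $\delta_j/r_j$ grow geometrically, and $\sum_j\delta_j/r_j\le C\sqrt{\hat g}\le1/10$. Hence $r_j^p$ is comparable to $2^j$ and $b_j\le Cr_j^p$, with constants that do not depend on $\bar b$.

\emph{The range $r>r_*$.} Apply eq.~(\ref{upgrade}) with $\delta=r_*/2$, for which $\delta^2/g\ge c\ln t/\hat g$. With probability at least $9/10$, the event $\mathcal E_t$ holds and $\Psi(r_*/2)\le2b_*$ for all polymers that start at an integer time from a grid of spacing $t^{-C}$ in $|x|\le t^3$.

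This bound extends from the grid to the whole ball, at the cost of adding $1$, for perturbations $v$ that vanish during the first unit of time. To see this, move the starting point by $y$ and the path by $(1-s)_+y$, with $s$ measured from the start. The gradient of the logarithm of the partition function, with or without $v$, is then the corresponding polymer average of $B_1-B_0+\int_0^1(1-s)\nabla V\,ds$. On $\mathcal E_t$ this is at most $t^C$, since $0\le\int v\le t^2$.

Let $r_*\le r\le t$ and $\|v\|\le r$. Cut $v$ in time into at most $2(2r/r_*)^p$ pieces of norm at most $r_*/2$. From each piece remove the part up to one unit after its first integer time, which contributes at most $r_*$. For paths that stay in the ball we apply the Markov property to each piece in turn. The other paths contribute less than $1$ by eq.~(\ref{exit}). Thus
\begin{equation}
\Psi_\tau(r)\le2(2r/r_*)^p(2b_*+r_*+1)+1\le Cr^p,
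\end{equation}
again with $C$ independent of $\bar b$. For $r\ge t$ we have simply $\Psi_\tau(r)\le rt\le r^p$.

Values of $r$ between the $r_j$ are covered by monotonicity. We have therefore shown that eq.~(\ref{hyp}) implies
\begin{equation}
\Prob\big(\Psi_\tau(r)\le b_\infty r^p\big)\ge\tfrac9{10}\qquad\text{for each }\tau\le t\text{ and }r\ge1,
\label{better}
\end{equation}
where $b_\infty$ depends only on $d$ and $\phi$. We take $b_\infty$ larger than the constant in eq.~(\ref{free}), set $\bar b=b_\infty+1$, and then fix $\theta_-$.

It remains to remove the assumption. Replace $V$ by $aV$ with $0\le a\le1$. All the estimates above hold uniformly in $a$, and eq.~(\ref{better}) holds at $a=0$. For almost every $V$, the measure $\mu_\tau$ is continuous in $a$ in total variation, uniformly in $a$ and $\tau\le t$. Only $r\le t$ matters, and there $1\le e^{\int v}\le e^{t^2}$. So there is a step in $a$, depending on $t$ and $g$, which with probability at least $9/10$ changes all these $\Psi_\tau(r)$ by less than $1$. Eq.~(\ref{better}) at one value of $a$ then gives eq.~(\ref{hyp}) at the next, and hence eq.~(\ref{better}) there too. We reach $a=1$ in finitely many steps. This proves eqs.~(\ref{hyp}), (\ref{tail}) and (\ref{R2}), and together with eq.~(\ref{R1}) it proves eq.~(\ref{R3}).

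\section{GENERALIZATION TO SPATIO-TEMPORALLY CORRELATED NOISE}

Sections III and IV used only the continuity of the noise and eqs.~(\ref{A}) and (\ref{B}). They did not require a separable correlator or an exact power law. Eq.~(\ref{general}) therefore gives a general criterion. If a continuous stationary Gaussian noise obeys eq.~(\ref{A}), and its spectrum diverges as $\omega\to0$ uniformly in some ball $|q|\le\Lambda$, then $W(L,t)\to\infty$ as $L,t\to\infty$. We give two examples.

The first is the correlator of refs.~\cite{Medina,KS},
\begin{equation}
D(q,\omega)=\left(g_0+g\,|q|^{-2\rho}|\omega|^{-2\phi}\right)U(q,\omega),\qquad g_0\ge0,\quad0\le\rho<d/2 .
\end{equation}
On the torus we replace $|q|$ by $2\pi/L$ in the zero mode, which does not affect $W$. Ref.~\cite{KS} predicts a weak-coupling phase for $d>2+2\rho+4\phi$. However, $D\ge cg|\omega|^{-2\phi}$ near the origin, so eq.~(\ref{R1}) holds and that phase is absent for every $\phi>0$. This is so however small $g$ is compared with the short-range part $g_0$. Spatial and temporal correlations thus differ in kind, since for $\phi=0$ weak coupling does survive when $d>2+2\rho$ \cite{GHL}.

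The second is the marginal case of a correlator $D_0(x)(1+t^2)^{-1/2}$, with $D_0$ a Gaussian. Here $D\ge c\ln(1/|\omega|)$ near the origin, and eq.~(\ref{B}) holds with $\Delta=c\ln\ln M$. For large $M$ we obtain
\begin{equation}
W(L,t)\ge c\ln\ln M .
\end{equation}
Even a $1/t$ tail is enough to destroy the smooth phase.

\section{SUMMARY AND CONCLUSIONS}

We have shown that the KPZ equation with correlations $|t-t'|^{2\phi-1}$, $0<\phi<1/2$, is rough in all dimensions and at all nonzero couplings. The dimension $2+4\phi$ is therefore not a lower critical dimension for a roughening transition. Above it, weak coupling survives as a transient, and the logarithm of its lifetime is of order $g^{-1/(2\phi)}$. The exponent diverges as $\phi\to0$, in agreement with the known stability of the smooth phase for white noise.

The picture of section II explains why expansions in the coupling predict a stable phase. A trap gains more in height than it costs in log-probability only when $\ell\gtrsim g^{-1/(2\phi)}$. The probability of such a trap vanishes to all orders in $g$. For the same reason a simulation at small $g$ will see a smooth surface, and an apparent critical coupling should drift to zero as $(\ln t)^{-2\phi}$.

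Our results do not determine the strong-coupling exponents, and they do not decide whether those exponents have a threshold in $\phi$. Eq.~(\ref{R1}) locates the crossover correctly, but beyond it the bound need not be sharp, and we expect the width eventually to grow as a power. The upper bound (\ref{R2}) was proved for an infinite substrate. Its analogue for the steady state of a finite system remains open.

\end{document}
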